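\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\noindent{\LARGE\bf Point and generalized symmetries of hypoelliptic\\[.5ex]
Kolmogorov equations in arbitrary dimension\par}

\vspace{6mm}\noindent\hspace*{10mm}\parbox{140mm}{\small
We find all point and generalized symmetries of every hypoelliptic Kolmogorov equation
with constant diffusion matrix and linear drift.
The number of space variables and the rank of the diffusion are arbitrary.
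The linear generalized symmetries always form a Weyl algebra.
Point transformations between two such equations correspond to symplectic equivalences
of two curves in a Lagrangian Grassmannian.
For dilation-invariant equations, this gives a closed formula for the complete point symmetry pseudogroup
and the number of its connected components.
Any other equation either is locally equivalent to its dilation-invariant principal part
or admits no transformations of time except shifts.
For diffusion of rank one, the spectrum of the drift decides between these alternatives.
The theorems of Koval and Popovych on the point and generalized symmetries of the heat equation
are the case of one space variable.}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Kolmogorov equations
\begin{gather}\label{eq:K}
u_t+(Bx)\cdot\nabla u=\nabla\cdot(A\nabla u),\qquad x\in\R^n,
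\end{gather}
are the basic linear models of degenerate diffusion.
Here $A$ and $B$ are constant real matrices and $A=A^\tp\geqslant0$.
Put $E_0:=\mathop{\rm im}A$, $E_j:=E_0+BE_0+\dots+B^jE_0$ and $E_{-1}:=\{0\}$.
Throughout the paper we impose the Kalman condition $E_{n-1}=\R^n$,
which is equivalent to the hypoellipticity of~\eqref{eq:K}, see~\cite{Hor,LP}.
Let $m:=\rank A$.
The \emph{Kalman indices} $k=(k_1,\dots,k_m)$ are the positive integers, listed in nonincreasing order,
of which exactly $\dim E_j/E_{j-1}$ exceed~$j$. Their sum is~$n$.
The simplest equation with given indices is the \emph{homogeneous} one,
\begin{gather}\label{eq:Hom}
u_t+\sum_{a=1}^m\sum_{i=0}^{k_a-2}x^a_{i+1}\frac{\p u}{\p x^a_i}
=\sum_{a=1}^m\frac{\p^2u}{(\p x^a_{k_a-1})^2},
\end{gather}
whose space variables are $x^a_i$, $0\leqslant i<k_a$.
It is the heat equation for $k=(1,\dots,1)$, the equation $u_t+xu_y=u_{xx}$ for $k=(2)$,
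and the kinetic Kolmogorov equation for $k=(2,\dots,2)$.

Koval and Popovych~\cite{KP} treated the case $k=(1)$.
They gave a formula for all point symmetries, proved that the pseudogroup of these symmetries has two connected components,
and identified the linear generalized symmetries with the first Weyl algebra.
For $k=(2)$, the point symmetries were found by Koval, Bihlo and Popovych~\cite{KBP},
and the generalized symmetries by D.~Popovych, Koval and R.~Popovych~\cite{PKP}.
The latter paper also discusses multidimensional analogues with essential Lie invariance algebra
${\rm sl}(2,\R)\ltimes{\rm h}(n,\R)$.
The Lie symmetries of Kramers equations ($n=2$) were classified in~\cite{SS}.
The point symmetries of the multidimensional heat equation are classical~\cite{Leu,Nie}.
Second-order equations invariant under the extended $\ell$-conformal Galilei algebras
were constructed for all half-integer~$\ell$ in~\cite{AKT}.
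We know of no earlier complete description of either kind of symmetries that covers arbitrary Kalman indices,
even for the equations~\eqref{eq:Hom}.

We obtain such a description for the entire class~\eqref{eq:K}.
Let $m_1,\dots,m_r$ be the multiplicities of the distinct Kalman indices, let
${\rm O}_k:={\rm O}(m_1)\times\dots\times{\rm O}(m_r)$,
and let ${\rm H}(n,\R)$ be the Heisenberg group of dimension $2n+1$.
The essential point symmetry group $G^{\rm ess}$ consists of the point symmetries that are linear and homogeneous in~$u$.
The main results are as follows.
\begin{itemize}\itemsep=0ex
\item
Modulo linear superposition, the generalized symmetries of any equation~\eqref{eq:K}
form the $n$th Weyl algebra (Theorem~\ref{thm:Gen}).
\item
The point symmetries of~\eqref{eq:Hom} are given by one explicit formula (Theorem~\ref{thm:Hom}), and
\[
G^{\rm ess}\simeq\Big(\big(({\rm SL}(2,\R)\times{\rm O}_k)/\Z_2\big)\ltimes{\rm H}(n,\R)\Big)\times\Z_2 .
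\]
This group has $2^{r+1}$ components if all $m_i$ are even, and $2^r$ components otherwise.
\item
An equation~\eqref{eq:K} that is not locally point equivalent to~\eqref{eq:Hom} has
\[
G^{\rm ess}\simeq\big((\R\ltimes K)\ltimes{\rm H}(n,\R)\big)\times\Z_2,
\]
where the compact group $K$ is determined by linear algebra and embeds in ${\rm O}_k$ (Theorem~\ref{thm:Drift}).
For $\rank A=1$, we list all drifts for which the equivalence holds (Theorem~\ref{thm:RankOne}).
\end{itemize}

In~\cite{KBP,KP} the determining equations are integrated directly.
We instead compute the generalized symmetries first and then study the action of point transformations on them.
Several ingredients are borrowed.
Integrals of quadratic Hamiltonians that are linear in coordinates and momenta were used in~\cite{MMT}.
The reduction of generalized symmetries to linear ones is in the spirit of Shapovalov and Shirokov~\cite{ShSh}.
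Constraining point symmetries through automorphisms of a symmetry algebra is the algebraic method of Hydon~\cite{Hyd}.
The principal part of a Kolmogorov operator comes from~\cite{LP}.
Our curves are the Jacobi curves of linear-quadratic control problems;
their cross-ratios, flat models and the symmetry algebras of these models are studied in~\cite{AZ,DZ,ZL}.
We prove directly what we need about them.

Section~\ref{sec:Op} introduces the symmetry operators and the Jacobi curve,
and Section~\ref{sec:Gen} deals with generalized symmetries.
Section~\ref{sec:Adm} describes all point transformations within the class~\eqref{eq:K}.
This description is applied to homogeneous equations in Section~\ref{sec:Hom} and to the remaining ones in Section~\ref{sec:Drift}.
All functions are smooth and real.

\section{Lie-symmetry operators}\label{sec:Op}

We write~\eqref{eq:K} as $Lu=0$, where $L:=\p_t-H$ and $H:=\nabla\cdot A\nabla-(Bx)\cdot\nabla$.
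An operator $p(t)\cdot\nabla+\frac12q(t)\cdot x$ commutes with~$L$ if and only if
\begin{gather}\label{eq:pq}
p_t=Bp+Aq,\qquad q_t=-B^\tp q.
\end{gather}
Let $Z$ be the $2n\times2n$ matrix of this system.
For $v=(y,z)\in V:=\R^n\oplus\R^n$, the solution $(p_v,q_v):={\rm e}^{tZ}v$ is
\[
p_v={\rm e}^{tB}\big(y+S(t)z\big),\quad q_v={\rm e}^{-tB^\tp}z,\quad\mbox{where}\quad
S(t):=\int_0^t{\rm e}^{-sB}A{\rm e}^{-sB^\tp}{\rm d}s.
\]
The operators $P_v:=p_v\cdot\nabla+\frac12q_v\cdot x$ satisfy
\[
[P_v,P_{\hat v}]=\tfrac12\omega(v,\hat v),\qquad
\omega(v,\hat v):=y\cdot\hat z-\hat y\cdot z=p_v\cdot q_{\hat v}-p_{\hat v}\cdot q_v .
\]
Denote by $\Upsilon$ the associative algebra they generate.
At any fixed~$t$, the $P_v$ span the same space as the $x_i$ and the $\p_{x_i}$.
Hence evaluation at~$t$ is an isomorphism of $\Upsilon$ onto the Weyl algebra ${\rm W}(n,\R)$
of differential operators with polynomial coefficients.

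The operator $P_v$ has order zero at time~$t$ exactly when $v$ lies in the Lagrangian subspace
\[
\Pi(t):=\{v\mid p_v(t)=0\}=\{(-S(t)z,z)\mid z\in\R^n\}.
\]
We call $t\mapsto\Pi(t)$ the \emph{Jacobi curve} of the equation.
The Kalman condition means that $S(t)-S(s)$ is positive definite for $t>s$. Therefore
\begin{gather}\label{eq:Transv}
V=\Pi(s)\oplus\Pi(t)\quad\mbox{for}\quad s\ne t.
\end{gather}
For $t\ne0$ put $\Gamma(t):=S(t)^{-1}$. Then $\Gamma(s)-\Gamma(t)>0$ for $0<s<t$.

We equip $E_0$ with the inner product for which $A=\sum_ae_ae_a^\tp$ for every orthonormal basis $(e_a)$.
The next lemma is essentially contained in~\cite{LP}.

\begin{lemma}\label{lem:BlowUp}
After a linear change of~$x$, there are invertible diagonal matrices $\Delta_\varepsilon$ such that
$\Delta_\varepsilon\Gamma(\varepsilon t)\Delta_\varepsilon\to\Gamma^0(t)$ as $\varepsilon\to+0$,
locally uniformly in $t>0$.
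Here $\Gamma^0$ is the function~$\Gamma$ of the equation~\eqref{eq:Hom} with the same Kalman indices.
\end{lemma}

\begin{proof}
Choose subspaces $E^j$ with $E_j=E^0\oplus\dots\oplus E^j$.
Let $B_0$ be the part of~$B$ that maps each $E^j$ to $E^{j+1}$.
The maps $B_0^j\colon E_0\to E^j$ are onto, and their kernels form an increasing flag.
Take an orthonormal basis $(e_a)$ of $E_0$ adapted to this flag, numbered so that $B_0^je_a=0$ exactly for $j\geqslant k_a$.
The vectors $B_0^je_a$, $j<k_a$, form a basis of~$\R^n$.
With $x^a_{k_a-1-j}$ as the corresponding coordinates, $(A,B_0)$ is the pair of matrices of~\eqref{eq:Hom}.

Let $\Delta_\varepsilon$ act on $E^j$ as multiplication by $\varepsilon^{j+1/2}$.
Then $\varepsilon\Delta_\varepsilon^{-1}A\Delta_\varepsilon^{-1}=A$.
Since $BE^j\subseteq E_{j+1}$, we also have $B_\varepsilon:=\varepsilon\Delta_\varepsilon^{-1}B\Delta_\varepsilon\to B_0$.
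It remains to pass to the limit in
$\Delta_\varepsilon^{-1}S(\varepsilon t)\Delta_\varepsilon^{-1}
=\int_0^t{\rm e}^{-sB_\varepsilon}A{\rm e}^{-sB_\varepsilon^\tp}{\rm d}s$ and to invert.
\end{proof}

The flag in this proof consists of the subspaces $\{e\in E_0\mid B^je\in E_{j-1}\}$.
We identify ${\rm O}_k$ with the group of isometries of $E_0$ that preserve it,
that is, with the orthogonal matrices $(O_{ab})$ such that $O_{ab}=0$ whenever $k_a\ne k_b$.

\section{Generalized symmetries}\label{sec:Gen}

As for any evolution equation~\cite[Section~5.1]{Olv},
a generalized symmetry of~\eqref{eq:K} has a unique representative $\eta\p_u$
in which $\eta$ depends on $t$, $x$ and finitely many $x$-derivatives $u_\alpha$ of~$u$.
The invariance condition is ${\rm D}_t\eta=H\eta$.
In this section, operators act through the total derivatives ${\rm D}_i$ with respect to~$x_i$,
and ${\rm D}_t$ is restricted to the equation.
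We allow $\eta$ to be defined only on an open box in the jet space.

\begin{theorem}\label{thm:Gen}
The generalized symmetries of~\eqref{eq:K} are exactly the vector fields $(Qu+h)\p_u$,
where $Q\in\Upsilon$ and $h=h(t,x)$ is a solution of~\eqref{eq:K}.
Their algebra is thus the semidirect sum of the Lie algebra ${\rm W}(n,\R)^{(-)}$ of the Weyl algebra
and the abelian ideal $\{h\p_u\}$.
\end{theorem}

\begin{proof}
These vector fields are symmetries because $\Upsilon$ commutes with~$L$.
Conversely, let $\eta$ be a characteristic of order at most~$\ell$,
and let $Q=\sum_\alpha\eta_{u_\alpha}{\rm D}^\alpha$ be its Fr\'echet derivative.
Linearizing the invariance condition gives ${\rm D}_tQ=[H,Q]$, where ${\rm D}_t$ acts on the coefficients.
In other words, $Q$ belongs to the kernel $\mathcal S$ of the derivation $\mathfrak d:={\rm D}_t-\ad H$
of the algebra of operators in ${\rm D}_1,\dots,{\rm D}_n$ whose coefficients are differential functions.
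The kernel $\mathcal S$ is an algebra containing~$\Upsilon$.

Fix $z_0,\dots,z_\ell\in\R^n$, and put $v_i(s):=(-S(s)z_i,z_i)\in\Pi(s)$ and
\[
Q(s):=\ad P_{v_0(s)}\cdots\ad P_{v_\ell(s)}\,Q,\qquad s\in\R.
\]
By multilinearity, $Q(s)$ is a finite sum $\sum_\nu c_\nu(s)Q_\nu$,
where the $Q_\nu\in\mathcal S$ do not depend on~$s$ and the $c_\nu$ are analytic on~$\R$.
At $t=s$, all the $P_{v_i(s)}$ are multiplications by functions,
and $\ell+1$ commutators with functions annihilate an operator of order at most~$\ell$.
Hence $\sum_\nu c_\nu(t)Q_\nu=0$.
Applying $\mathfrak d$ repeatedly, we get $\sum_\nu c_\nu^{(j)}(t)Q_\nu=0$ for all~$j$.
So, at each point of the jet space, the coefficients of $Q(s)$ are analytic functions of~$s$
with zero Taylor series at $s=t$. Thus $Q(s)=0$ for all $s\in\R$.

We have shown that, for each $s$, any product of $\ell+1$ operators $\ad P_v$ with $v\in\Pi(s)$ annihilates~$Q$.
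All the $\ad P_v$ commute, and $V=\Pi(0)\oplus\Pi(1)$.
Therefore any product of $2\ell+1$ operators $\ad P_v$ with $v\in V$ annihilates~$Q$.
Since ${\rm D}_i$ is a combination of the $P_v$ with coefficients depending only on~$t$,
we obtain $(\ad{\rm D}_i)^{2\ell+1}Q=0$.
This means that ${\rm D}_i^{2\ell+1}\eta_{u_\alpha}=0$ for all $i$ and~$\alpha$.

If $u_\beta$ is the highest jet variable, in the graded lexicographic order, on which a function~$a$ depends,
then ${\rm D}_ia$ depends on ${\rm D}_iu_\beta$.
Consequently the $\eta_{u_\alpha}$ depend only on $(t,x)$, and they are polynomials in~$x$ of bounded degree.
Hence $Q$ is a finite combination, with coefficients depending on~$t$,
of ordered monomials in the $P_v$, where $v$ runs through a basis of~$V$.
These monomials lie in $\mathcal S$ and are linearly independent at each~$t$.
The equation $\mathfrak dQ=0$ then forces the coefficients to be constant, so that $Q\in\Upsilon$.
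The characteristic $\eta-Qu$ has zero Fr\'echet derivative and is therefore a solution $h(t,x)$.

Finally, $[(Qu)\p_u,(Q'u)\p_u]=-([Q,Q']u)\p_u$,
so $(Qu)\p_u\mapsto-Q$ is an isomorphism of Lie algebras.
\end{proof}

\begin{remark}
The Kalman condition is necessary here.
If it fails, then \eqref{eq:pq} has a solution with $p=0$ and $q\ne0$,
and $\varphi(q\cdot x)u\p_u$ is a symmetry for every function~$\varphi$.
\end{remark}

\section{Admissible transformations}\label{sec:Adm}

Consider two equations of the form~\eqref{eq:K} and mark the objects of the second one by tildes.
Let $\Phi\colon(t,x,u)\mapsto(\tilde t,\tilde x,\tilde u)$ be a local diffeomorphism
that maps the first equation to the second.
All statements about $\Phi$ refer to a small neighborhood of an arbitrary point of its domain.

\begin{lemma}\label{lem:Linear}
The transformation $\Phi$ has the form $\tilde t=T(t,x)$, $\tilde x=X(t,x)$, $\tilde u=U(t,x)(u+h(t,x))$,
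where $Lh=0$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be the algebra of germs of Lie symmetries at the chosen point,
and let $\mathfrak g^{\rm lin}=\{f\p_u\mid Lf=0\}$ be its abelian ideal of linear superposition.
We claim that $\mathfrak g^{\rm lin}$ contains every abelian ideal $\mathfrak a$ of~$\mathfrak g$.
By Theorem~\ref{thm:Gen}, the characteristic of an element of $\mathfrak a$ is $Qu+h$ on the equation, with $Q\in\Upsilon$.
Commuting this element with $f\p_u$ gives $(Qf)\p_u\in\mathfrak a$.
Commuting once more gives $Q^2f=0$ for all local solutions~$f$.
At a fixed time a solution can be any polynomial in~$x$, because $H$ does not raise the degree.
Hence $Q^2=0$, and $Q=0$ since the Weyl algebra has no zero divisors.
As $A\ne0$, a point vector field with characteristic $h(t,x)$ equals $h\p_u$. This proves the claim.

Therefore $\Phi_*\mathfrak g^{\rm lin}=\tilde{\mathfrak g}^{\rm lin}$.
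In particular, $\Phi_*\p_u=\tilde f(\tilde t,\tilde x)\p_{\tilde u}$ for some function~$\tilde f$.
So $\tilde t$ and $\tilde x$ do not depend on~$u$, and $\tilde u$ is affine in~$u$.
The prolongation of $\Phi$ is then affine on the fibers of the second-order jet bundle,
and thus its extension to all values of~$u$ still maps one equation to the other.
The preimage $-h$ of the zero solution is a solution.
\end{proof}

Composing $\Phi$ with a shift of $u$, we assume that $h=0$.
Then $\Phi$ maps a linear differential operator $Q$ to the operator $\Phi_*Q$,
which is $U\circ Q\circ U^{-1}$ written in the variables $(\tilde t,\tilde x)$.
The operators $\Phi_*L$ and $\tilde L$ define the same hyperplanes in the second-order jet bundle,
and hence $\Phi_*L=\mu\tilde L$ for a nonvanishing function~$\mu$.

\begin{lemma}\label{lem:Time}
We have $T=T(t)$ and $\mu=T_t>0$.
The Jacobian matrix $X_x$ maps $E_j$ onto $\tilde E_j$ for each~$j$.
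If $T_t=1$, then $X_x$ is an isometry of $E_0$ onto $\tilde E_0$, and
$X_xB^je\equiv\tilde B^jX_xe\pmod{\tilde E_{j-1}}$ for $e\in E_0$.
\end{lemma}

\begin{proof}
Identify the two spaces of independent variables by means of $(T,X)$.
Regard the $E_j$ as integrable distributions and the $e_a$ as constant vector fields.
Then $L=Y-\sum_ae_a^2$ with $Y:=\p_t+(Bx)\cdot\nabla$.
Comparing the principal symbols in $ULU^{-1}=\mu\tilde L$, we see that $\mu>0$ and $E_0=\tilde E_0$,
and that the two norms on this bundle are related by $|\cdot|^\sim=\mu^{1/2}|\cdot|$.
Comparing the first-order terms modulo $E_0$, we get
\begin{gather}\label{eq:Y}
Y\equiv\mu\tilde Y\pmod{E_0}.
\end{gather}

Put $\mathcal F_j:=E_j\oplus\langle Y\rangle$.
Since $[Y,e]=-Be$ for a constant vector field~$e$, we have $\mathcal F_{j+1}=\mathcal F_j+[\mathcal F_0,\mathcal F_j]$.
By~\eqref{eq:Y}, $\mathcal F_0=\tilde{\mathcal F}_0$, and so $\mathcal F_j=\tilde{\mathcal F}_j$ for all~$j$.
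For $j\geqslant1$, the formula $\psi_j(e):=(\ad Y)^je\bmod\mathcal F_{j-1}$
defines a surjective bundle map $\psi_j\colon E_0\to\mathcal F_j/\mathcal F_{j-1}$.
We have $[E_0,E_0]\subseteq E_0$ and $[E_0,\mathcal F_i]\subseteq\mathcal F_i$ for $i\geqslant1$.
Hence \eqref{eq:Y} and induction on $j$ give $\psi_j=\mu^j\tilde\psi_j$.

Equip $\mathcal F_j/\mathcal F_{j-1}$ with the quotient norm induced by $\psi_j$,
and equip $\mathcal F_0/E_0$ with the norm for which $|Y|=1$.
The corresponding norms of the second equation are obtained from these by multiplying by $\mu^{j+1/2}$ and by~$\mu$, respectively.

Suppose that $E_j=\tilde E_j$, which is true for $j=0$.
Then $(\tilde t,\tilde x\bmod\tilde E_j)$ is a function of $(t,x\bmod E_j)$.
Its Jacobian determinant $J_j$ is therefore constant along~$E_j$.
The tangent bundle modulo $E_j$ is filtered by the $\mathcal F_i/E_j$, $i\geqslant j$,
with successive quotients $\mathcal F_j/E_j\simeq\mathcal F_0/E_0$ and $\mathcal F_i/\mathcal F_{i-1}$, $i>j$.
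The norms on these quotients define a volume density.
It is a constant multiple of the coordinate density of $(t,x\bmod E_j)$,
because ${\rm d}t(Y)=1$ and the maps $\psi_i$ are induced by the constant matrices $(-B)^i$.
The same is true for the second equation. Consequently
\[
|J_j|={\rm const}\cdot\mu^{N_j},\qquad
N_j:=1+\sum_{i>j}\big(i+\tfrac12\big)\dim E_i/E_{i-1}>0,
\]
and $\mu$ is constant along $E_j$.
For a section $e$ of $E_j$, the relation~\eqref{eq:Y} now gives $[Y,e]\equiv\mu[\tilde Y,e]\pmod{E_j}$.
Thus $E_{j+1}=E_j+[Y,E_j]=\tilde E_{j+1}$.

By induction, $E_j=\tilde E_j$ for all $j$.
For $j=n-1$ this reads $\ker{\rm d}t=\ker{\rm d}\tilde t$, that is, $T=T(t)$.
Applying~\eqref{eq:Y} to $\tilde t$ gives $\mu=T_t$.
The last assertion restates the relations between the norms on $E_0$ and between $\psi_j$ and $\tilde\psi_j$ for $\mu=1$.
\end{proof}

We call $(g,T)$ an \emph{admissible pair} if $g\in{\rm Sp}(V,\omega)$,
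$T$ is a function on an interval with $T_t>0$, and
\[
g\Pi(t)=\tilde\Pi(T(t))\quad\mbox{on this interval.}
\]
The function $T$ is then analytic.
Indeed, $\tilde S(T(t))$ is analytic in~$t$, and $\tr\tilde S$ is an analytic function with positive derivative.

The symplectic maps that preserve the subspace $\{p=0\}$ are the maps
\[
g_{M,N}\colon\ (p,q)\mapsto\big(Mp,\,M^{-\tp}(q-Np)\big),\qquad \det M\ne0,\quad N=N^\tp.
\]
For an admissible pair, we can therefore define $M(t)$ and $N(t)$ by
${\rm e}^{T(t)\tilde Z}g\,{\rm e}^{-tZ}=g_{M(t),N(t)}$.
Let $\rho$ be a positive solution of $\rho_t=\frac12\tr(AN)\rho$. Put
\begin{gather*}
\Phi_g\colon\quad\tilde t=T(t),\quad\tilde x=M(t)x,\quad\tilde u=\rho(t)\exp\big(\tfrac14x\cdot N(t)x\big)u,\\
\Psi_v\colon\quad\tilde t=t,\quad\tilde x=x+p_v,\quad\tilde u=\exp\big(-\tfrac12q_v\cdot x-\tfrac14p_v\cdot q_v\big)u,\qquad v\in V.
\end{gather*}
The transformation $\Psi_v$ is the time-one flow of the Lie symmetry with characteristic $-P_vu$.
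Together with the scalings $u\mapsto\sigma u$, $\sigma\ne0$,
these transformations form a group $R\simeq{\rm H}(n,\R)\times\Z_2$.

\begin{theorem}\label{thm:Adm}
The point transformations between two equations of the form~\eqref{eq:K} are, locally, exactly the compositions
\[
\Phi_g\circ\Psi_v\circ\big(u\mapsto\sigma(u+h(t,x))\big),
\]
where $(g,T)$ is an admissible pair, $v\in V$, $\sigma\ne0$, and $h$ is a solution of the first equation.
\end{theorem}

\begin{proof}
The chain rule gives
\begin{gather}\label{eq:Push}
(\Phi_g)_*P_v=\tilde P_{gv},\qquad (\Psi_{\hat v})_*P_v=P_v+\tfrac12\omega(v,\hat v).
\end{gather}
Hence $(\Phi_g)_*L-T_t\tilde L$ commutes with all the $\tilde P_v$.
This operator contains no $\p_{\tilde t}$, so it commutes with all $\tilde x_i$ and $\p_{\tilde x_i}$
and is a multiplication by a function of time.
Applying it to $\tilde u=1$ at $x=0$, we find that this function is $-\rho_t/\rho+\frac12\tr(AN)=0$.
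Thus all the listed compositions map the first equation to the second.

Conversely, let $\Phi$ be a transformation between the equations, with $h=0$.
By Lemma~\ref{lem:Time}, $\Phi_*P_v$ is an operator of order at most one in $\tilde\nabla$ alone.
It commutes with $T_t\tilde L$ and with $T_t$, and hence with $\tilde L$.
By Theorem~\ref{thm:Gen}, $\Phi_*P_v\in\tilde\Upsilon$.

Fix $s$ in the domain of $T$, and let $v\in\Pi(s)$.
At time $T(s)$ the operator $\Phi_*P_v$ has order zero, so it is a polynomial in~$\tilde x$.
An element of $\tilde\Upsilon$ is determined by its value at one time. Therefore
\[
\Phi_*P_v=\pi(\tilde P_{v_1},\dots,\tilde P_{v_n})
\]
for a polynomial $\pi$ and a basis $(v_i)$ of $\tilde\Pi(T(s))$.
At any other time, the vectors $\tilde p_{v_i}$ are linearly independent by~\eqref{eq:Transv},
and so the order of the right-hand side equals $\deg\pi$.
Hence $\deg\pi\leqslant1$.

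Using two values of $s$ and~\eqref{eq:Transv}, we conclude that $\Phi_*P_v=\tilde P_{gv}+\lambda(v)$ for all $v\in V$,
with a linear map $g$ and a linear form~$\lambda$.
Moreover, $g\Pi(s)\subseteq\tilde\Pi(T(s))$ for all~$s$.
Since $\Phi_*$ preserves commutators, $g$ is symplectic, and $(g,T)$ is an admissible pair.
Choose $\hat v$ with $\lambda=\frac12\omega(\cdot,\hat v)$.
By~\eqref{eq:Push}, the symmetry $\Psi_{\hat v}^{-1}\circ\Phi_g^{-1}\circ\Phi$ fixes $t$ and all the~$P_v$.
It therefore fixes the operators $x_i$ and $\p_{x_i}$, and so it multiplies $u$ by a function of~$t$.
This function is the image of the solution $u=1$, and hence it is constant.
\end{proof}

We record two forms of the admissibility condition.
For $t\ne0$ we have $\Pi(t)=\{(y,-\Gamma(t)y)\}$. Thus, if $t\ne0$ and $T(t)\ne0$,
\begin{gather}\label{eq:Gamma}
g_{M,N}\Pi(t)=\tilde\Pi(T(t))\quad\Longleftrightarrow\quad M^\tp\tilde\Gamma(T(t))M=\Gamma(t)+N.
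\end{gather}
Next, let $g$ be an invertible linear map with $g\Pi(t)=\tilde\Pi(T(t))$ and $g^*\omega=\lambda\omega$ for a constant~$\lambda$.
Define the invertible matrix $\Xi(t)$ by $g(-S(t)z,z)=\big(-\tilde S(T(t))\Xi(t)z,\,\Xi(t)z\big)$.
Evaluating $\omega$ on $\Pi(t)\times\Pi(s)$ gives
\begin{gather}\label{eq:Xi}
\Xi(t)^\tp\big(\tilde S(T(s))-\tilde S(T(t))\big)\Xi(s)=\lambda\big(S(s)-S(t)\big).
\end{gather}

For a single equation, let $K$ be the group of all $g\in{\rm Sp}(V,\omega)$ with $g\Pi(t)=\Pi(t)$ for all~$t$.
By analyticity, it suffices to require this on an interval.

\begin{lemma}\label{lem:K}
The group $K$ consists of the maps $g_{M,N}$ with
\begin{gather}\label{eq:KGroup}
M^\tp\big(\Gamma(s)-\Gamma(t)\big)M=\Gamma(s)-\Gamma(t)\quad\mbox{for}\quad 0<s<t,\qquad N=M^\tp\Gamma(1)M-\Gamma(1).
\end{gather}
It is isomorphic to a direct product of compact groups of the types ${\rm O}(i)$, ${\rm U}(i)$ and ${\rm Sp}(i)$.
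The map $g_{M,N}\mapsto M|_{E_0}$ is an injective homomorphism $K\to{\rm O}_k$.
\end{lemma}

\begin{proof}
Elements of $K$ preserve $\Pi(0)=\{y=0\}$, so the first assertion follows from~\eqref{eq:Gamma}.
In a basis orthonormal for $\Gamma(1)-\Gamma(2)>0$, the condition~\eqref{eq:KGroup} says that
$M$ is orthogonal and commutes with a certain set of symmetric matrices.
The commutant of this set is closed under transposition.
It is thus $*$-isomorphic to a direct sum of full matrix algebras over $\R$, $\mathbb C$ and~$\mathbb H$,
and $K$ is its unitary group.

Apply Lemma~\ref{lem:Time} to $\Phi_g$ at $t=0$, where $X_x=M$.
It shows that $M$ preserves each $E_j$ and that $M|_{E_0}\in{\rm O}_k$.
It also shows that if $M|_{E_0}$ is the identity, then $M$ acts trivially on each $E_j/E_{j-1}$.
Such an $M$ is a unipotent element of a compact group, and hence it is the identity.
\end{proof}

\section{Point symmetry pseudogroups of homogeneous equations}\label{sec:Hom}

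Put $d_a:=2k_a-1$, $\kappa:=\sum_ak_a^2$ and
\[
c^a_{ij}:=\frac{(-1)^{i+j}\,(d_a-i)!\,(d_a-j)!}{(d_a-i-j)\,i!\,j!\,(k_a-1-i)!\,(k_a-1-j)!},\qquad 0\leqslant i,j<k_a.
\]

\begin{theorem}\label{thm:Hom}
The point symmetries of the equation~\eqref{eq:Hom} are, locally, exactly the transformations
\begin{gather}\label{eq:Main}
\begin{split}
&\tilde t=\frac{\alpha t+\beta}{w},\qquad
\tilde x^a_i=\sum_{b=1}^mO_{ab}\sum_{l=0}^i\binom il\frac{(d_a-l)!}{(d_a-i)!}(-\gamma)^{i-l}w^{i+l-d_a}\,\hat x^b_l,\\
&\tilde u=\sigma|w|^{\kappa/2}
\exp\bigg(\frac14\sum_{a=1}^m\sum_{i,j=0}^{k_a-1}c^a_{ij}\Big(\frac\gamma w\Big)^{d_a-i-j}\hat x^a_i\hat x^a_j\bigg)\\
&\qquad\times\exp\bigg(\frac14\sum_{a=1}^m\sum_{i=0}^{k_a-1}(-1)^{k_a-i}f_a^{(d_a-i)}(t)\,(x^a_i+\hat x^a_i)\bigg)
\big(u+h(t,x)\big),
\end{split}
\end{gather}
where $w:=\gamma t+\delta$ and $\hat x^a_i:=x^a_i+f_a^{(i)}(t)$.
The parameters are constants with $\alpha\delta-\beta\gamma=1$ and $\sigma\ne0$, a matrix $O\in{\rm O}_k$,
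polynomials $f_a$ of degree at most $d_a$, and a solution $h$ of~\eqref{eq:Hom}.
\end{theorem}

\begin{proof}
For~\eqref{eq:Hom}, the solutions of~\eqref{eq:pq} are
\[
p^a_i=f_a^{(i)},\qquad q^a_i=(-1)^{k_a-1-i}f_a^{(d_a-i)},\qquad \deg f_a\leqslant d_a.
\]
We identify $V$ with the space of tuples $(f_a)$. Then
\[
\omega(f,\hat f)=\sum_a\sum_{i=0}^{d_a}(-1)^{k_a-1-i}f_a^{(i)}\hat f_a^{(d_a-i)},
\]
and $\Pi(s)$ consists of the tuples in which each $f_a$ is divisible by $(t-s)^{k_a}$.

Let $T=(\alpha t+\beta)/w$ and $O\in{\rm O}_k$. Define $g$ by
\begin{gather}\label{eq:Rep}
(gf)_a(T(t))=w^{-d_a}\sum_bO_{ab}f_b(t).
\end{gather}
Clearly $g\Pi(t)=\Pi(T(t))$, and the factor $O$ preserves~$\omega$.
To check that the other factor does, take one component and omit the index~$a$.
The polynomials $(t-s)^d$ span this component, and
$\omega\big((t-s)^d,(t-s')^d\big)=(-1)^{k-1}d!\,(s'-s)^d$.
The polynomial $(t-s)^d$ is mapped to $(\gamma s+\delta)^d(\tilde t-T(s))^d$, and
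$T(s')-T(s)=(s'-s)/\big((\gamma s+\delta)(\gamma s'+\delta)\big)$.
Thus $g$ is symplectic and $(g,T)$ is an admissible pair.

There are no other admissible pairs.
Indeed, here $S(s)-S(t)={\rm e}^{-tB}S(s-t){\rm e}^{-tB^\tp}$ with $\det{\rm e}^{tB}=1$,
and $S(\tau)=\Delta_\tau S(1)\Delta_\tau$ for $\tau>0$.
Hence $\det(S(s)-S(t))=(s-t)^\kappa\det S(1)$ for $s>t$.
For any admissible pair, the determinant of~\eqref{eq:Xi} gives
\[
\det\Xi(t)\,\det\Xi(s)\,\big(T(s)-T(t)\big)^\kappa=(s-t)^\kappa,\qquad s>t.
\]
So $T$ preserves cross-ratios and is an increasing linear fractional function.
Composing with a pair~\eqref{eq:Rep}, we can make $T$ the identity, and then $g\in K$.
The maps~\eqref{eq:Rep} with $T(t)=t$ and $w=1$ lie in $K$, and their restrictions to $E_0$ exhaust ${\rm O}_k$.
By Lemma~\ref{lem:K}, they exhaust~$K$.

It remains to compute $\Phi_g$ for the map~\eqref{eq:Rep}.
The matrix $M(t)$ sends $(f_a^{(i)}(t))$ to $((gf)_a^{(i)}(T(t)))$.
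Since $\p_{\tilde t}=w^2\p_t$, it is given by the identity
\[
(w^2\p_t)^i(w^{-d}f)=\sum_{l=0}^i\binom il\frac{(d-l)!}{(d-i)!}(-\gamma)^{i-l}w^{i+l-d}f^{(l)},
\]
which follows by induction on~$i$.

The matrix $N(t)$ is determined by the fact that $g_{M,N}$ maps $\{q=Np\}$ onto $\{q=0\}$.
The subspace $\{q=0\}$ corresponds to the tuples with $\deg f_a<k_a$.
If $\gamma=0$, then $g$ preserves it and $N=0$.
If $\gamma\ne0$, then its preimage under $g$ is $\Pi(-\delta/\gamma)$.
On this preimage, the system~\eqref{eq:pq} gives $p(t)=C(w/\gamma)q(t)$, where
$C(\tau):=\int_0^\tau{\rm e}^{sB}A{\rm e}^{sB^\tp}{\rm d}s$. Hence $N=C(w/\gamma)^{-1}$.
The matrix $C(\tau)$ is block diagonal, and the entries of its $a$th block are
\[
\frac{\tau^{d_a-i-j}}{(k_a-1-i)!\,(k_a-1-j)!\,(d_a-i-j)}.
\]
Up to diagonal factors and reversal of the indices, this is a Hilbert matrix.
The classical formula for its inverse (see, e.g.,~\cite{Choi}) shows that
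the $a$th block of $N$ has the entries $c^a_{ij}(\gamma/w)^{d_a-i-j}$.

Finally, $c^a_{k_a-1,k_a-1}=k_a^2$. Therefore $\tr(AN)=\kappa\gamma/w$, and we can take $\rho=|w|^{\kappa/2}$.
Theorem~\ref{thm:Adm} now gives~\eqref{eq:Main}.
\end{proof}

Up to a renormalization of $\sigma$, the formula~\eqref{eq:Main} reduces to that of~\cite{KP} for $k=(1)$
and to that of~\cite{KBP} for $k=(2)$.

To speak of components, we adopt the convention of these papers.
A transformation~\eqref{eq:Main} is taken on its whole natural domain, where $w\ne0$,
and compositions are extended by continuity.
The transformations with $h=0$ then form the Lie group $G^{\rm ess}$.
The point symmetry pseudogroup splits as $G=G^{\rm ess}\ltimes G^{\rm lin}$,
where $G^{\rm lin}$ consists of the shifts of $u$ by solutions.
These shifts belong to the identity component, so the components of $G$ are those of $G^{\rm ess}$.
As in~\cite{KP}, we keep the absolute value in $|w|^{\kappa/2}$.
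This is part of the convention: for odd integer $\kappa/2$, omitting it would give the same germs
but could change the number of components.

\begin{corollary}\label{cor:Comp}
For the equation~\eqref{eq:Hom}, we have $G^{\rm ess}\simeq\big(F\ltimes{\rm H}(n,\R)\big)\times\Z_2$, where
$F=({\rm SL}(2,\R)\times{\rm O}_k)/\{\pm(I,I)\}$.
The pseudogroup $G$ has $2^{r+1}$ components if all $m_i$ are even, and $2^r$ components otherwise.
In particular, the change of sign of $u$ is the only independent discrete symmetry
if and only if all Kalman indices are equal and $m$ is odd.
\end{corollary}

\begin{proof}
The maps~\eqref{eq:Rep} form a representation of ${\rm SL}(2,\R)\times{\rm O}_k$.
Its kernel is $\{\pm(I,I)\}$ because all $d_a$ are odd.
The factor $w$ is multiplicative under composition.
Hence the $\Phi_g$ with $\rho=|w|^{\kappa/2}$ form a subgroup isomorphic to~$F$.
This subgroup normalizes $R$ by~\eqref{eq:Push} and meets $R$ trivially.
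The central involution $u\mapsto-u$ splits off as a direct factor.
The group ${\rm SL}(2,\R)$ is connected, and ${\rm O}_k$ has $2^r$ components.
The matrix $-I$ lies in the identity component of ${\rm O}_k$ exactly when all $m_i$ are even.
So $F$ has $2^r$ components in that case and $2^{r-1}$ otherwise.
\end{proof}

The reflection $x\mapsto-x$ is the image of $-I\in{\rm SL}(2,\R)$.
Thus the observation of~\cite{KP} that it lies in the identity component holds for every equation~\eqref{eq:Hom}.

\section{Equations with arbitrary drift}\label{sec:Drift}

Call an equation~\eqref{eq:K} \emph{exceptional} if a local point transformation maps it to an equation~\eqref{eq:Hom}.
By Lemma~\ref{lem:Time}, the two equations then have the same Kalman indices.
In view of Theorem~\ref{thm:Adm} and the invariance under time shifts, such a transformation exists near every point.
The symmetries of an exceptional equation are therefore obtained from~\eqref{eq:Main} by these changes of variables.

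\begin{theorem}\label{thm:Drift}
If the equation~\eqref{eq:K} is not exceptional, then its point symmetries are, locally, exactly the compositions
\[
(t\mapsto t+c)\circ\Phi_g\circ\Psi_v\circ\big(u\mapsto\sigma(u+h(t,x))\big),
\]
where $c\in\R$, $g\in K$, $v\in V$, $\sigma\ne0$, $Lh=0$, and $\Phi_g$ is taken with $T(t)=t$ and $\rho=1$.
Those with $h=0$ are globally defined and form the group
\[
G^{\rm ess}\simeq\big((\R\ltimes K)\ltimes{\rm H}(n,\R)\big)\times\Z_2 .
\]
It has $2^{l+1}$ components, where $l$ is the number of factors of type ${\rm O}(i)$ in~$K$.
\end{theorem}

\begin{proof}
The time shift by $c$ corresponds to the admissible pair $({\rm e}^{-cZ},t+c)$.
Suppose that the equation has an admissible pair $(g,T)$ with $T_t\ne1$ at some point.
We show that the equation is then exceptional.

Composing with time shifts and passing to the inverse if necessary,
we can assume that $T(0)=0$ and $\lambda:=T_t(0)\in(0,1)$.
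Then $g$ preserves $\Pi(0)$, and so $g=g_{M,N}$.
Let $T^j$ denote the $j$th iterate of~$T$.
Since $T$ is analytic, the Koenigs theorem~\cite[\S8]{Mil} says that
$\lambda^{-j}T^j$ converges uniformly near zero to an analytic function $\theta$ with $\theta(0)=0$ and $\theta_t(0)=1$.

Use the coordinates of Lemma~\ref{lem:BlowUp}, and put $\varepsilon_j:=\lambda^j$ and $M_j:=\Delta_{\varepsilon_j}^{-1}M^j$.
Iterating~\eqref{eq:Gamma}, we obtain for small $0<s<t$ that
\[
\Gamma(s)-\Gamma(t)=M_j^\tp\Big[\Delta_{\varepsilon_j}\big(\Gamma(T^j(s))-\Gamma(T^j(t))\big)\Delta_{\varepsilon_j}\Big]M_j .
\]
By Lemma~\ref{lem:BlowUp}, the matrix in brackets tends to $\Gamma^0(\theta(s))-\Gamma^0(\theta(t))$,
which is positive definite.
Hence the sequence $(M_j)$ is bounded. Any of its limit points $M_\infty$ satisfies
\[
\Gamma(s)-\Gamma(t)=M_\infty^\tp\big(\Gamma^0(\theta(s))-\Gamma^0(\theta(t))\big)M_\infty
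\]
for all small $0<s<t$.
Thus $M_\infty$ is invertible, and $N_\infty:=M_\infty^\tp\Gamma^0(\theta(t))M_\infty-\Gamma(t)$
is a constant symmetric matrix for small $t>0$.
By~\eqref{eq:Gamma}, $(g_{M_\infty,N_\infty},\theta)$ is an admissible pair from the given equation to~\eqref{eq:Hom}.
By Theorem~\ref{thm:Adm}, the equation is exceptional.

For a nonexceptional equation, every admissible pair is therefore the composition of a time shift and an element of~$K$.
For $g\in K$, the transformation $\Phi_g$ is globally defined. Normalize it by $\rho(0)=1$.
Then $g\mapsto\Phi_g$ is a homomorphism.
For each $t$, the map $g\mapsto\rho(t)$ is a continuous homomorphism of the compact group $K$ to $\R_{>0}$,
and so $\rho=1$.
It follows that time shifts normalize the group $\{\Phi_g\mid g\in K\}$.
The remaining assertions follow from Theorem~\ref{thm:Adm} and Lemma~\ref{lem:K},
since ${\rm U}(i)$ and ${\rm Sp}(i)$ are connected.
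\end{proof}

Let $\mathfrak g^{\rm ess}\simeq\mathfrak g/\mathfrak g^{\rm lin}$ be the essential Lie invariance algebra.
Its isomorphism class is preserved by point transformations, see the proof of Lemma~\ref{lem:Linear}.
Corollary~\ref{cor:Comp}, Theorem~\ref{thm:Drift} and Lemma~\ref{lem:K} give the following gap.

\begin{corollary}
An exceptional equation has $\dim\mathfrak g^{\rm ess}=2n+4+\dim{\rm O}_k$.
Any other equation~\eqref{eq:K} has $\dim\mathfrak g^{\rm ess}=2n+2+\dim K\leqslant2n+2+\dim{\rm O}_k$.
\end{corollary}

For diffusion of rank one, the exceptional equations can be listed.

\begin{theorem}\label{thm:RankOne}
Let $\rank A=1$.
The equation~\eqref{eq:K} is exceptional if and only if the eigenvalues of $B$ are
\[
\pm\nu,\ \pm3\nu,\ \dots,\ \pm(2n-1)\nu
\]
for some $\nu\in\R$ and some choice of the $n$ signs.
In this case $\mathfrak g^{\rm ess}\simeq{\rm sl}(2,\R)\ltimes{\rm h}(n,\R)$.
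Otherwise $\dim\mathfrak g^{\rm ess}=2n+2$, and $G^{\rm ess}$ has four components,
which are represented by the changes of sign $(x,u)\mapsto(\pm x,\pm u)$.
\end{theorem}

\begin{proof}
Here ${\rm O}_k=\{\pm1\}$ and hence $K=\{\pm I\}$. So only the criterion needs a proof.

Suppose that $(g,T)$ is an admissible pair from the equation to~\eqref{eq:Hom}.
For small $c$, the map $g{\rm e}^{cZ}g^{-1}$ belongs to an admissible pair of~\eqref{eq:Hom}.
It therefore lies in the image of the irreducible representation~\eqref{eq:Rep} of ${\rm SL}(2,\R)$.
Hence the eigenvalues of $Z$ are the $2n$ numbers $\pm(2j-1)\nu$, $j=1,\dots,n$, with $\nu$ real or purely imaginary.
On the other hand, they are the eigenvalues of $B$ together with their negatives.
If $\nu$ were purely imaginary and nonzero, the spectrum of $Z$ would be simple.
But the real matrix $B$ would have a pair of opposite eigenvalues, which are multiple eigenvalues of~$Z$.
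Thus $\nu$ is real, and the condition is necessary.

Conversely, let $B$ have the stated spectrum, and let $\chi$ be its characteristic polynomial.
By the Kalman condition, we can choose coordinates $x_0,\dots,x_{n-1}$ in which
the diffusion term is $u_{x_{n-1}x_{n-1}}$ and $B$ is a companion matrix, with $(Bx)_i=x_{i+1}$ for $i<n-1$.
For $\nu=0$ this is the equation~\eqref{eq:Hom}, so we assume that $\nu>0$.

The system~\eqref{eq:pq} gives $p_i=f^{(i)}$ with $f:=p_0$, as well as $q_{n-1}=\chi(\p_t)f$ and $\chi(-\p_t)q=0$.
The map $v\mapsto f$ is injective by~\eqref{eq:Transv}.
It thus identifies $V$ with the kernel of $\chi(-\p_t)\chi(\p_t)$, which is spanned by the ${\rm e}^{\pm(2j-1)\nu t}$.
Let $V_i(t)$ be the subspace of those $f$ that vanish at $t$ to order at least~$i$. Then $\Pi(t)=V_n(t)$.
Put
\[
T(t):={\rm e}^{2\nu t},\qquad (gf)(T(t)):={\rm e}^{(2n-1)\nu t}f(t).
\]
The map $g$ is a linear isomorphism of $V$ onto the space of polynomials of degree at most $2n-1$.
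It sends $\Pi(t)$ to the value at $T(t)$ of the Jacobi curve of~\eqref{eq:Hom}.
It suffices to show that a multiple of $g$ is symplectic.

Write $g^*\omega=\omega(J\cdot,\cdot)$.
Each $\Pi(t)$ is Lagrangian for both forms, and hence $J\Pi(t)\subseteq\Pi(t)$.
For $n\leqslant i<2n-1$, the space $V_{i+1}(t)$ consists of the values at $s=t$
of those smooth curves $f_s\in V_i(s)$ for which $\p_sf_s|_{s=t}\in V_i(t)$.
This is seen by differentiating the identities $f_s^{(l)}(s)=0$, $l<i$.
By induction, $J$ preserves each of the lines $V_{2n-1}(t)$.
Its eigenvalue on this line is continuous in $t$ and takes finitely many values, so it is a constant $\lambda\ne0$.
These lines are spanned by the translates of a generator of $V_{2n-1}(0)$,
whose derivatives of orders $0,\dots,2n-1$ form a basis of~$V$.
Hence the lines span $V$, and $g^*\omega=\lambda\omega$.

Dividing~\eqref{eq:Xi} by $s-t$ and letting $s\to t$, we get $T_t\,\Xi^\tp\tilde S'(T)\,\Xi=\lambda S'$.
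Both $S'$ and $\tilde S'$ are nonzero and positive semidefinite, and so $\lambda>0$.
Thus $(\lambda^{-1/2}g,T)$ is an admissible pair.
\end{proof}

Every equation with $n=1$ is exceptional.
For $n=2$ and $\chi(\zeta)=\zeta^2+a\zeta+b$, the criterion reads $b=\frac3{16}a^2$ or $b=-\frac34a^2$.
This recovers the Kramers equations with eight-dimensional algebra from~\cite{KBP,SS}.
The progression $1,3,\dots,2n-1$ is known in mechanics:
Pais--Uhlenbeck oscillators with frequencies in these ratios have conformal Newton--Hooke symmetry
and are related to free higher-derivative motion by a Niederer transformation~\cite{And,AGGM}.

\section{Conclusion}

The symmetries of a hypoelliptic Kolmogorov equation are governed by the single fact~\eqref{eq:Transv}
that its Jacobi curve is transversal to itself at distinct times.
This fact forces the linear generalized symmetries to be polynomials in $2n$ first-order operators.
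It also forces point transformations to act affinely on these operators,
which reduces the computation of point symmetries to a finite-dimensional problem.

The Weyl algebra found for the heat equation in~\cite{KP} thus persists throughout the class~\eqref{eq:K}.
The factor ${\rm sl}(2,\R)$ persists exactly for the exceptional equations.
Among the homogeneous equations, the pseudogroup has two components
exactly when there is an odd number of Kalman indices and they are all equal.

We have not considered equations with variable diffusion or nonlinear drift.
Nor have we addressed the conjecture of~\cite{KP} on the image of the exponential map of the entire pseudogroup~$G$.

\end{document}
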